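\documentclass{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The covering density of the $n$-dimensional cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regular cross-polytope tiles Euclidean $n$-space for $n=2$ and $4$.
In high dimensions its covering density is at most $(1+o(1))n\ln n$ by a theorem
of Rogers, but it was not known whether this density is unbounded. We prove that every
covering of $\R^n$ by congruent regular cross-polytopes, in arbitrary orientations, has
density at least $cn/(\ln n)^{11}$. Thus the covering density is $n^{1+o(1)}$.
The proof combines averaging in the manner of Blichfeldt with a Gaussian measure
confined to an intersection of slabs.
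\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset\R^n$ be a convex body. A locally finite family of congruent copies of $K$
is an \emph{arrangement}, and it is a \emph{covering} if its union is $\R^n$. Its
\emph{density} is the lower limit, as $L\to\infty$, of the total volume of the members
that meet $[-L,L]^n$, divided by $(2L)^n$. The \emph{covering density} $\theta(K)$ is the
infimum of the densities of all coverings. Admitting only translates of $K$ gives the
translative covering density $\theta_T(K)\ge\theta(K)$. For background we refer to
\cite{Lager} and \cite{Rogers64}.

Rogers \cite{Rogers57} proved that, for $n\ge3$, every convex body satisfies
\begin{equation}\label{rogers}
\theta(K)\le\theta_T(K)\le n\ln n+n\ln\ln n+5n.
\end{equation}
Lower bounds are much scarcer. For the unit ball, Coxeter, Few and Rogers \cite{CFR}
showed that $\theta(B^n)\ge(e^{-3/2}+o(1))n$. Very recently, centrally symmetric bodies
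with $\theta_T(K)\ge cn\ln n$ were constructed in \cite{OpenAI}.

Among the three regular polytopes that exist in all dimensions, the cube has covering
density $1$. For the other two, the known results concern translates. Wang and Xue
\cite{WX} proved that the translative covering density of an $n$-simplex exceeds $n/e$.
Li, Lian, Fu and Zhang \cite{LLFZ} showed that the translative covering density of the
octahedron exceeds $1+6.6\times10^{-8}$, and Lian and Xue \cite{LX} determined its lattice
covering density. For coverings by congruent copies of the regular cross-polytope $X^n$,
we know of no earlier lower bound that stays away from $1$ as $n\to\infty$. Comparison
with the circumscribed ball gives nothing, because $X^n$ fills only a superexponentially
small part of it.

We determine the growth of $\theta(X^n)$ up to a power of $\ln n$.

\begin{theorem}
There are absolute constants $c,C>0$ such that the following holds for all $n\ge2$.
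If a periodic arrangement of congruent copies of $X^n$ has density
$\rho\le cn/(\ln n)^{11}$, then it leaves at least the fraction $e^{-C\rho}$ of space
uncovered. Consequently,
\[
\theta(X^n)\ge \frac{cn}{(\ln n)^{11}}.
\]
\end{theorem}

Together with \eqref{rogers}, this gives $\theta(X^n)=n^{1+o(1)}$.

We look for an uncovered point by taking a short random step from a typical point. The
change in the norm defined by a nearby cross-polytope has a linear part and a
convex remainder. The remainder comes from crossing the coordinate hyperplanes of that
cross-polytope, and it pushes the point outwards. In Section~2 we construct a step for
which all the linear parts are small. The main difficulty is that this restriction might
also stop the step from crossing the coordinate hyperplanes, since the neighbours of a
cross-polytope may be turned against them. In Section~3 we show that this happens only on
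a small set, whatever the orientations are. The proof is completed in Section~4.

\subsection{Averaging over a periodic arrangement}
Suppose that a covering has density less than $\rho$. Then there is a cube $Q$ such that
the members meeting $Q$ have total volume less than $\rho\vol(Q)$. Repeating these members
periodically gives a periodic covering of density less than $\rho$. So the second
statement of the theorem follows from the first.

If $\rho\le1/2$, then the uncovered fraction is at least $1-\rho\ge e^{-2\rho}$. By
decreasing $c$, we may therefore assume that $n$ exceeds any given absolute constant and
that $1/2\le\rho\le n$. Throughout, we write
\[
\ell=\ln n,\qquad s=\sqrt{8\ell},\qquad \sigma=\frac{s}{\sqrt n},
\]
and $G$ denotes a standard normal random variable. The Euclidean norm is $|\cdot|$, and
$t_\pm=\max\{\pm t,0\}$.

We scale the cross-polytope so that
\[
X^n=\{y\in\R^n:|y_1|+\dots+|y_n|\le n\},\qquad v:=\vol(X^n)=\frac{(2n)^n}{n!}.
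\]
Fix an arrangement $\{X_i\}$ of density $\rho$ with period lattice $\Gamma$. Let $c_i$ be
the centre of $X_i$, and let $u_{i1},\dots,u_{in}$ be an orthonormal basis along its
diagonals, the same for members that differ by a vector of $\Gamma$. Put
\[
y_{ik}(x)=\ip{x-c_i}{u_{ik}},\qquad \varphi_i(x)=\sum_{k=1}^n|y_{ik}(x)|-n.
\]
Then $X_i=\{\varphi_i\le0\}$, and $\varphi_i$ is convex and $\sqrt n$-Lipschitz.
For $t\ge-n$,
\begin{equation}\label{level}
\vol\{\varphi_i\le t\}=v(1+t/n)^n\le ve^t.
\end{equation}

We use the averaging principle behind Blichfeldt's method \cite{Bl}. Attach a function
$F_i\ge0$ to each member, compatibly with the translations in $\Gamma$, and let $x$ be
uniformly distributed in a fundamental domain of $\Gamma$. Unfolding the integral gives
\begin{equation}\label{average}
\E\sum_iF_i(x)\le\frac{\rho}{v}\,\max_i\int_{\R^n}F_i.
\end{equation}
Since $(1+t/n)^{n-1}\le3e^t$ for $t\ge-n$, it follows that for every measurable $F\ge0$,
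\begin{equation}\label{gauge}
\E\sum_iF(\varphi_i(x))\le3\rho\int_{-\infty}^\infty F(t)e^t\,dt.
\end{equation}

\section{Gaussian measures confined to slabs}
Let $\gamma$ be the centred Gaussian measure on $\R^n$ whose covariance is $\sigma^2$
times the identity. We need three known facts.
\begin{itemize}
\item[a)] (\v{S}id\'ak \cite{Sidak}) The $\gamma$-measure of an intersection of finitely many
slabs, each symmetric about the origin, is at least the product of their measures.
\item[b)] (Pr\'ekopa \cite{Prekopa}) Marginals of log-concave functions are log-concave.
\item[c)] (Caffarelli \cite{Caff}) A probability measure with a log-concave density with
respect to $\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map.
\end{itemize}
The use of a) to find points in many slabs goes back to Gluskin \cite{Gluskin}.
Gaussian correlation inequalities were applied to partial coverings of the sphere by
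antipodal caps by Hoehner and Kur \cite{HK}. We also have to know how freely such a point
can move in a given direction, and for this reason we give the slabs soft walls.

\begin{lemma}\label{slabs}
Let $h_1,\dots,h_m\in\R^n$ with $|h_j|\le\sqrt n$, and let $T_1,\dots,T_m\ge s+1$. Put
\[
p_j=\PP(s|G|>T_j-1),\qquad q_j=e^{s^2/2-T_j}.
\]
There is a probability measure $\mu$ on $\R^n$, symmetric about the origin, with the
following properties.
\begin{itemize}
\item[i)] $\mu\le\exp\bigl(2\sum_jp_j\bigr)\,\gamma$.
\item[ii)] If $F$ is $L$-Lipschitz and $t>0$, then
$\mu\bigl(F\le\int F\,d\mu-t\bigr)\le e^{-t^2/(2\sigma^2L^2)}$.
\item[iii)] $\mu(|\ip{h_j}{z}|\ge T_j)\le4n^{-2}q_j$ for every $j$.
\item[iv)] For every unit vector $u$ and every real $y$,
\[
\int|y+\ip uz|\,d\mu(z)\ge\E|y+\sigma G|-\sigma\sqrt{\varepsilon(u)},
\]
where $\varepsilon(u)=\min\bigl\{1,\,24\ell\sigma^2\sum_jq_j\ip{h_j}{u}^2\bigr\}$.
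\end{itemize}
\end{lemma}

\begin{proof}
The function $V_j(t)=2\ell(|t|-T_j+1)_+^3$ is even, convex and twice continuously
differentiable. Let $\mu$ have density proportional to $e^{-U}$, where
\[
U(z)=\frac{|z|^2}{2\sigma^2}+\sum_jV_j(\ip{h_j}{z}).
\]
All terms of the last sum vanish on the intersection of the slabs
$|\ip{h_j}{z}|\le T_j-1$. We have $\sigma|h_j|\le s$ and $p_j\le1/2$. By a), this
intersection has $\gamma$-measure at least $\prod(1-p_j)\ge\exp(-2\sum p_j)$, which proves i).
Property ii) follows from c) and the Gaussian concentration inequality \cite{Ledoux}.

By b), the law of $\ip uz$ under $\mu$ is the law of $\sigma G$ multiplied by an even
log-concave function. Such a function is non-increasing in $|t|$. Hence
\begin{equation}\label{dom}
|\ip uz|\ \text{ is stochastically dominated by }\ \sigma|G|.
\end{equation}
Apply the same argument in the direction of $h_j\ne0$, keeping the factor $e^{-V_j}$ apart.
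It shows that $|\ip{h_j}{z}|$ is dominated by the absolute value of a variable whose law is
that of $\sigma|h_j|G$, multiplied by $e^{-V_j}$ and normalized. Now $V_j(t)\ge2\ell$ for
$|t|\ge T_j$, and $\E e^{s|G|}\le2e^{s^2/2}$. Therefore
\[
\mu(|\ip{h_j}{z}|\ge T_j)\le\frac{n^{-2}\,\PP(s|G|\ge T_j)}{1-p_j}\le4n^{-2}q_j,
\]
which is iii).

Next, $V_j''(t)=12\ell(|t|-T_j+1)_+\le12\ell e^{|t|-T_j}$. So \eqref{dom} gives
$\int V_j''(\ip{h_j}{z})\,d\mu\le24\ell q_j$. Integration by parts yields
\[
\int\ip uz\,\partial_uU\,d\mu=1,\qquad
\int(\partial_uU)^2\,d\mu=\int\partial_u^2U\,d\mu
\le\sigma^{-2}+24\ell\sum_jq_j\ip{h_j}{u}^2.
\]
By the Cauchy--Schwarz inequality, $\int\ip uz^2\,d\mu\ge\sigma^2(1-\varepsilon(u))$.
By \eqref{dom} and symmetry, we can couple $G$ with a copy $\xi$ of $\ip uz$ so that $\xi$
lies between $0$ and $\sigma G$. Then
\[
\E(\sigma G-\xi)^2\le\sigma^2-\E\xi^2\le\sigma^2\varepsilon(u),
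\]
and iv) follows from the triangle inequality.
\end{proof}

\section{The coordinate hyperplanes of the cross-polytopes}
Put
\[
a=\sigma s=\frac{8\ell}{\sqrt n},\qquad D_i(x)=\{k:|y_{ik}(x)|\le a\}.
\]
Thus $D_i(x)$ lists the coordinate hyperplanes of $X_i$ that are close to $x$. Under a
free Gaussian step, the absolute value of a coordinate $y$ increases on average by
\[
\Delta(y)=\E|y+\sigma G|-|y|=2\,\E(\sigma G-|y|)_+.
\]
We first show that these increments usually add up to about $s^2/2$.

\begin{lemma}\label{typical}
Let $A_i$ be the set of points $x$ with $\varphi_i(x)\le32\ell$ at which at least one of
the inequalities
\begin{equation}\label{typ}
|D_i(x)|\le16\ell\sqrt n,\qquad \sum_{k\in D_i(x)}\Delta(y_{ik}(x))\ge\frac{s^2}{2}-1
\end{equation}
fails. Then $\vol(A_i)\le n^{-2}v$.
\end{lemma}

\begin{proof}
By Stirling's formula, $1/v\le n2^{-n}e^{-n}$. Hence $1/v\le n^{33}2^{-n}e^{-\sum|y_k|}$
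whenever $\sum|y_k|\le n+32\ell$. It is therefore enough to show that \eqref{typ} fails
with probability at most $n^{-35}$ when the coordinates $y_k$ are independent with
density $e^{-|t|}/2$.

We have $\PP(|y_k|\le a)\le a$ and $2na=16\ell\sqrt n$. By Chernoff's bound, the first
inequality fails with probability at most $e^{-na/3}$.

Let $\xi_k=\Delta(y_k)$ if $|y_k|\le a$, and $\xi_k=0$ otherwise. Then $0\le\xi_k\le\sigma$ and
\[
\sum_k\E\xi_k=2s^2\int_0^s\E(G-t)_+\,e^{-\sigma t}\,dt.
\]
The integral of $\E(G-t)_+$ over $[0,\infty)$ is $1/4$, and over $[s,\infty)$ it is at most
$e^{-s^2/2}=n^{-4}$. Also $e^{-\sigma t}\ge e^{-a}$ on $[0,s]$. Thus
\[
\frac{s^2}{2}-\frac12\le\sum_k\E\xi_k\le\frac{s^2}{2},\qquad
\sum_k\E\xi_k^2\le\frac{\sigma s^2}{2}.
\]
A sum of independent non-negative variables $\xi_k$ falls short of its mean by $t$ with
probability at most $\exp(-t^2/(2\sum\E\xi_k^2))$. This follows from the exponential Markov
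inequality and $e^{-r}\le1-r+r^2/2$ for $r\ge0$. Taking $t=1/2$, we see that the second
inequality fails with probability at most $\exp(-1/(4\sigma s^2))$. Both probabilities are
smaller than any power of $1/n$ for large $n$.
\end{proof}

We now measure the influence of all the members on the coordinate directions of one of
them. It is convenient to round off the functions $\varphi_j$. Let $\delta=n^{-2/3}<a$, and let
\[
\psi(t)=\begin{cases}|t|&\text{for }|t|\ge\delta,\\[2pt]
\dfrac{t^2+\delta^2}{2\delta}&\text{for }|t|\le\delta,\end{cases}
\qquad
\Phi_j=\sum_{m=1}^n\psi(y_{jm})-n,\qquad h_j=\nabla\Phi_j.
\]
Then $h_j=\sum_m\psi'(y_{jm})u_{jm}$ is $\delta^{-1}$-Lipschitz, $|h_j|\le\sqrt n$, and
\begin{equation}\label{round}
\varphi_j\le\Phi_j\le\varphi_j+\delta|D_j|.
\end{equation}
To the member $X_j$ we attach the weight
\[
w_j=W(\Phi_j),\qquad\text{where }\ W(t)=\min\{n^2,\,e^{-(1+1/\ell)t}\},
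\]
and we put $Z=\sum_jw_j$. By periodicity, this series converges locally uniformly.
The function $W$ is non-increasing, and $\ln W$ is $2$-Lipschitz. Hence
\begin{equation}\label{loglip}
w_j(x)\le e^{2\sqrt n|x-x'|}w_j(x'),\qquad Z(x)\le e^{2\sqrt n|x-x'|}Z(x').
\end{equation}
Splitting the integral at the point where the two terms in $W$ agree, we find that
$\int W(t)e^t\,dt\le e^2(1+\ell)\le15\ell$. By \eqref{gauge} and \eqref{round},
\begin{equation}\label{EZ}
\E Z\le45\rho\ell.
\end{equation}

For a parameter $M>0$, define
\[
B_{ik}=\min\Bigl\{1,\ \frac1M\sum_jw_j\ip{h_j}{u_{ik}}^2\Bigr\},\qquad
N_i(x)=\sum_{k\in D_i(x)}B_{ik}(x).
\]
The sum of $B_{ik}$ over all $k$ is at most $nZ/M$. This alone does not control $N_i$,
since $D_i$ has only about $\ell\sqrt n$ elements. The next lemma says that the directions
with large $B_{ik}$ seldom accumulate in $D_i$.

\begin{lemma}\label{key}
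Let $0<Z_0\le M$ and $\tau=10^7\ell^2\sqrt{nZ_0/M}$. Then, for every $i$, the set
\[
S_i=\{x:\ \varphi_i(x)\le32\ell,\ Z(x)\le Z_0,\ N_i(x)\ge\tau\}
\]
has volume at most $n^{-2}v$.
\end{lemma}

\begin{proof}
Since $N_i$ is upper semicontinuous, $S_i$ is compact. Suppose that $\vol(S_i)>n^{-2}v$. Put
\[
d(x)=\sqrt n\,\operatorname{dist}(x,S_i),\qquad f=e^{-40\ell d},\qquad J=\int_{\R^n}f.
\]
Then $J>n^{-2}v$, and $|\nabla f|\le40\ell\sqrt n\,f$ almost everywhere. The set $\{d\le t\}$
lies in $\{\varphi_i\le32\ell+t\}$, so \eqref{level} gives
\[
\int_{d>1}fe^{2d}\le\sum_{m\ge1}e^{-(40\ell-2)m}\,vn^{32}e^{m+1}\le2e^4n^{-8}v\le\frac J2.
\]
Also $Z\le Z_0e^{2d}$ by \eqref{loglip}. Therefore
\begin{equation}\label{mass}
\int_{d\le1}f\ge\frac J2,\qquad \int fZ\le8Z_0J.
\end{equation}
We will estimate $\int fN^*$ from both sides, where
\[
N^*(x)=\sum_{k:\ |y_{ik}(x)|\le2a}B_{ik}(x).
\]

\emph{The lower estimate.}
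Let $x\in S_i$ and $|x-x'|\le n^{-1/2}$. For every $j$ we have $w_j(x)\le e^2w_j(x')$ and
$|h_j(x)-h_j(x')|\le n^{1/6}$. Hence
\[
B_{ik}(x)\le2e^2B_{ik}(x')+\frac2M\sum_jw_j(x)\ip{h_j(x)-h_j(x')}{u_{ik}}^2.
\]
If $k\in D_i(x)$, then $|y_{ik}(x')|\le2a$. Summing over these $k$, we obtain
\[
\tau\le2e^2N^*(x')+2n^{1/3}Z_0/M\le2e^2N^*(x')+\tau/2.
\]
Thus $N^*\ge\tau/30$ on $\{d\le1\}$, and \eqref{mass} yields
\begin{equation}\label{lower}
\int fN^*\ge\frac{\tau J}{60}.
\end{equation}

\emph{Integration along the axes of $X_i$.}
Let $u$ run through the $2n$ vectors $\pm u_{ik}$, and put
\[
b_u=\min\Bigl\{1,\ \frac1M\sum_jw_j\bigl(\ip{h_j}{u}_-\bigr)^2\Bigr\}.
\]
These functions are locally Lipschitz, and
\[
B_{ik}\le b_{u_{ik}}+b_{-u_{ik}},\qquad \sum_ub_u^2\le\sum_ub_u\le\frac{nZ}{M}.
\]
The product $fb_u$ tends to $0$ at infinity. So at each point of almost every line $\lambda$
parallel to $u$,
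\[
fb_u\le\int_\lambda\bigl(|\partial_uf|\,b_u+f\,(\partial_ub_u)_-\bigr).
\]
The slab $|y_{ik}|\le2a$ has width $4a$, and therefore
\begin{equation}\label{upper}
\int fN^*\le4a(J_1+J_2),\qquad
J_1=\sum_u\int|\partial_uf|\,b_u,\quad J_2=\sum_u\int f\,(\partial_ub_u)_-.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{mass},
\begin{equation}\label{J1}
J_1\le\int\sqrt2\,|\nabla f|\sqrt{nZ/M}\le160\,\ell n\sqrt{Z_0/M}\;J.
\end{equation}

Where $\ip{h_j}{u}<0$, we have $\partial_uw_j=W'(\Phi_j)\ip{h_j}{u}\ge0$. So the variation of
the weights contributes nothing to the negative part of $\partial_ub_u$. Almost everywhere,
\[
(\partial_ub_u)_-\le\frac2M\sum_jw_j\ip{h_j}{u}_-\,\partial_u^2\Phi_j,\qquad
\partial_u^2\Phi_j=\sum_m\psi''(y_{jm})\ip{u_{jm}}{u}^2.
\]
Summing over $u$, we get
\begin{equation}\label{J2a}
J_2\le\frac2M\sum_j\sum_{m=1}^n\int fw_j\,\psi''(y_{jm})\,\omega_{jm},\qquad
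\omega_{jm}=\sum_{k=1}^n\ip{u_{jm}}{u_{ik}}^2\,|\ip{h_j}{u_{ik}}|.
\end{equation}

\emph{Integration along the axes of $X_j$.}
Fix $j$. The matrix with entries $\ip{u_{jm}}{u_{ik}}^2$ is doubly stochastic, so Jensen's
inequality gives
\begin{equation}\label{omega}
\sum_m\omega_{jm}^2\le|h_j|^2\le n.
\end{equation}
Let $\lambda$ be a line parallel to $u_{jm}$. Along $\lambda$, only the $u_{jm}$-component of
$h_j$ varies, and it varies by at most $2$. Hence $\omega_{jm}$ also varies by at most $2$.
Furthermore, $\int_\lambda\psi''(y_{jm})=2$. The function $F=fw_j$ tends to $0$ at both ends
of $\lambda$, so $2\max_\lambda F\le\int_\lambda|\partial_{u_{jm}}F|$. It follows that
\[
\int_\lambda F\,\psi''(y_{jm})\,\omega_{jm}\le\int_\lambda(\omega_{jm}+2)\,|\partial_{u_{jm}}F|.
\]
We integrate this over all such lines and sum over $m$. By \eqref{omega} and the bound
$|\nabla F|\le42\ell\sqrt n\,F$,
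\[
\sum_m\int F\,\psi''(y_{jm})\,\omega_{jm}\le3\sqrt n\int|\nabla F|\le126\,\ell n\int fw_j.
\]
Now \eqref{J2a} and \eqref{mass} give
\begin{equation}\label{J2}
J_2\le2016\,\ell n\,\frac{Z_0}{M}\,J\le2016\,\ell n\sqrt{Z_0/M}\;J.
\end{equation}

Combining \eqref{lower}, \eqref{upper}, \eqref{J1} and \eqref{J2}, we obtain
\[
\tau\le60\cdot4a\cdot2176\,\ell n\sqrt{Z_0/M}<5\cdot10^6\,\ell^2\sqrt{nZ_0/M},
\]
which contradicts the definition of $\tau$.
\end{proof}

\section{Using the confined measure to find uncovered points}
In this section we prove the theorem. We apply Lemma~\ref{key} with
\[
Z_0=360\rho\ell,\qquad M=\frac{n}{192e^{37}\ell^2}.
\]
If $\rho\le cn/\ell^{11}$, then $Z_0/M$ is at most an absolute constant times $c/\ell^8$.
We choose $c$ so small that
\begin{equation}\label{choice}
Z_0\le M\qquad\text{and}\qquad \tau\le\frac{\sqrt n}{128\ell^2}.
\end{equation}

Given a point $x$, we call an index $i$ \emph{near} if $\varphi_i(x)\le32\ell=4s^2$, and
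\emph{far} otherwise. Put
\[
T_i=\varphi_i(x)+\frac{s^2}{2}-3,\qquad p_i=\PP(s|G|>T_i-1).
\]
We say that $x$ is \emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[1)] $\varphi_i(x)>-2\ell$ for all $i$, and $x$ lies in none of the sets $A_i$ and $S_i$.
\item[2)] There are at most $n^{34}$ near indices.
\item[3)] $\sum_{i\text{ far}}\exp\bigl(-\varphi_i(x)^2/(2s^2)\bigr)\le1/n$.
\item[4)] $Z(x)\le Z_0$ and $\sum_ip_i\le48e^4\rho$.
\end{itemize}

Let $x$ be uniform in a fundamental domain. By \eqref{level}, \eqref{average} and
Lemmas~\ref{typical} and \ref{key}, condition 1) fails with probability at most
$3\rho n^{-2}\le3/n$. The expected number of near indices is at most $\rho n^{32}\le n^{33}$.
By \eqref{gauge}, the expectation of the sum in 3) is at most
\[
3\rho\int_{4s^2}^\infty e^{t-t^2/(2s^2)}\,dt\le3\rho\int_{4s^2}^\infty e^{-t}\,dt=3\rho n^{-32}.
\]
Again by \eqref{gauge},
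\[
\E\sum_ip_i\le3\rho\int_{-\infty}^\infty e^t\,\PP\Bigl(t<s|G|-\frac{s^2}{2}+4\Bigr)dt
=3\rho\,\E e^{s|G|-s^2/2+4}\le6e^4\rho.
\]
By this estimate, \eqref{EZ} and Markov's inequality, each part of 4) fails with probability
at most $1/8$. Thus $x$ is good with probability at least $1/2$.

Fix a good point $x$. From now on $y_{ik}$, $D_i$, $h_i$, $w_i$, $B_{ik}$ and $N_i$ are
evaluated at $x$. For a near index $i$, the inequalities \eqref{typ} hold, and
\[
N_i<\tau,\qquad T_i>2\ell-3\ge s+1.
\]
Let $\mu$ be the measure that Lemma~\ref{slabs} provides for the vectors $h_i$ and the
numbers $T_i$ with $i$ near.

By \eqref{round} and \eqref{typ}, $\Phi_i(x)\le\varphi_i(x)+1$ for near $i$. Moreover,
$W(t)\ge e^{-32-t}$ for $-2\ell\le t\le32\ell$. Consequently,
\begin{equation}\label{qw}
q_i=e^{3-\varphi_i(x)}\le e^{37}w_i\qquad(i\text{ near}).
\end{equation}
Since $24\ell\sigma^2e^{37}=1/M$, it follows that $\varepsilon(u_{ik})\le B_{ik}$.

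For a near index $i$, write $z_k=\ip{z}{u_{ik}}$ and
\[
R_i(z)=\sum_{k\in D_i}\bigl(|y_{ik}+z_k|-|y_{ik}|-\psi'(y_{ik})z_k\bigr).
\]
If $k\notin D_i$, then $\psi'(y_{ik})$ is the sign of $y_{ik}$, and the corresponding term
is non-negative. Hence
\begin{equation}\label{expand}
\varphi_i(x+z)\ge\varphi_i(x)+\ip{h_i}{z}+R_i(z).
\end{equation}
The linear terms of $R_i$ have mean zero under $\mu$. By Lemma~\ref{slabs}~iv), the
Cauchy--Schwarz inequality, \eqref{typ} and \eqref{choice},
\begin{align*}
\int R_i\,d\mu&\ge\sum_{k\in D_i}\Delta(y_{ik})-\sigma\sum_{k\in D_i}\sqrt{B_{ik}}\\
&\ge\frac{s^2}{2}-1-\sqrt{\sigma^2|D_i|\,N_i}\ \ge\ \frac{s^2}{2}-2.
\end{align*}
Here we used that $\sigma^2|D_i|\le128\ell^2/\sqrt n$. The function $R_i$ is
$2\sqrt{|D_i|}$-Lipschitz, so Lemma~\ref{slabs}~ii) gives
\[
\mu\Bigl(R_i\le\frac{s^2}{2}-3\Bigr)\le\exp\Bigl(-\frac{\sqrt n}{1024\,\ell^2}\Bigr).
\]
If $R_i(z)>s^2/2-3$ and $|\ip{h_i}{z}|<T_i$, then \eqref{expand} shows that
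$\varphi_i(x+z)>0$, that is, $x+z\notin X_i$. By 2), Lemma~\ref{slabs}~iii) and \eqref{qw},
the $\mu$-probability that $x+z$ lies in some near member is at most
\[
n^{34}\exp\Bigl(-\frac{\sqrt n}{1024\,\ell^2}\Bigr)+4e^{37}n^{-2}Z_0.
\]
This is less than $1/4$ for large $n$, because $Z_0\le M\le n$.

For a far index $i$, let $g_i$ be a subgradient of $\varphi_i$ at $x$. Then $|g_i|\le\sqrt n$,
and $x+z\in X_i$ implies $\ip{g_i}{z}\le-\varphi_i(x)$. By Lemma~\ref{slabs}~ii), this event
has $\mu$-probability at most $\exp(-\varphi_i(x)^2/(2s^2))$. By 3), these probabilities
add up to at most $1/n$.

So $x+z$ is uncovered with $\mu$-probability at least $1/2$. By Lemma~\ref{slabs}~i) and 4),
\[
\gamma\{z:x+z\text{ is uncovered}\}\ge\tfrac12\exp(-96e^4\rho)
\]
for every good $x$. Finally, if $x$ is uniform in a fundamental domain and $z$ is an
independent vector with law $\gamma$, then $x+z$ is uniform modulo $\Gamma$. The uncovered
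fraction of space is therefore at least $\frac14\exp(-96e^4\rho)$. Since $\rho\ge1/2$, this
is at least $e^{-C\rho}$ for an absolute constant $C$, and the theorem is proved.

\section{Concluding remarks}
The estimate $e^{-C\rho}$ is best possible apart from the value of $C$. Indeed, $m$
independent uniform translates of $X^n$ in a large torus, with total density $\rho$, leave
on average the fraction $(1-\rho/m)^m\le e^{-\rho}$ uncovered.

A factor of order $(\ln n)^{12}$ remains between our lower bound and \eqref{rogers}. We
made no effort to optimize the exponent $11$. Some logarithmic loss seems inherent in a
single Gaussian step: the mean gain $s^2/2$ has to be of order $\ln n$ to clear the
members that cover the starting point most deeply, and we need to know it up to an
additive constant. We do not know whether $\theta(X^n)\ge cn$.

The proof does not apply to the regular simplex. It rests on the fact that the remainder
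$R_i$ is a sum of many small terms, and so is nearly constant. The gauge function of a
simplex, like that of a cube, is a maximum of few linear functions and has no such
property. Whether the covering density of the regular simplex by congruent copies tends to
infinity remains open.

\end{document}
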